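\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}

\title{Smooth toric Legendrian subvarieties\\ seen from a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Buczy\'nski's classification of smooth toric
Legendrian subvarieties of projective space.
Linear algebra shows that such a variety, if not linear, is parametrised by
$[1:x:\nabla F:F]$ for a monomial $F$,
and the tangent spaces along the coordinate axes decide which monomials occur.
\end{abstract}

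\section{Introduction}

Throughout, $(V,\omega)$ is a complex symplectic vector space of dimension $2d+2$,
and varieties are irreducible.

\begin{defin}
A closed subvariety $X\subset\PP(V)$ with affine cone $\hat X$ is \emph{Legendrian}
if $T_x\hat X=(T_x\hat X)^{\perp}$ at all smooth points $x$ of $\hat X$; thus $\dim X=d$.
It is \emph{toric} if it is the closure of an orbit of an algebraic torus acting on $\PP(V)$,
and \emph{non degenerate} if no hyperplane contains it.
\end{defin}

So, as in \cite{toric}, a toric embedding is equivariant but need not be projectively normal,
and the torus is not assumed to respect $\omega$.

The smooth toric Legendrian subvarieties were classified by Buczy\'nski
\cite{toric}, see also \cite[ch.~G]{thesis}. His proof has three stages.
The first is a theorem of independent interest: a connected group of projective automorphisms
of a smooth non-linear Legendrian variety preserves $\omega$ up to scalars.
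The second is a normal form for the weights of a torus inside the symplectic group.
The third is a study of the polytope of these weights, by a lattice computation for surfaces
and by counting edges, in several cases, in higher dimensions.
Hwang \cite[prop.~3.5]{hwang} shortened the first stage. He deduced it from the result of
Landsberg and Manivel \cite{LM} that the second osculating space at a general point $x$
is the hyperplane $x^\perp$. We know of no earlier simplification of the other two stages.

We work instead in the affine chart around a fixed point.
For $c\in\N^d$ write $x^c=x_1^{c_1}\cdots x_d^{c_d}$ and $|c|=c_1+\dots+c_d$.

\begin{defin}\label{def_Xc}
Suppose that $c_1,\dots,c_d\ge1$ and $|c|\ge3$.
We denote by $X_c\subset\PP^{2d+1}$ the closure of the image of
\[
\C^d\ni x\longmapsto [\,1:x_1:\dots:x_d:x^c/x_1:\dots:x^c/x_d:x^c\,].
\]
\end{defin}

In section \ref{sec_weights} we show that a smooth toric Legendrian subvariety is linear
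or is some $X_c$. The argument comes down to the fact that $d+1$ vectors spanning $\C^d$
satisfy only one linear relation, and it replaces the first two stages.
In section \ref{sec_smooth} we show that $X_c$ is singular as soon as $|c|-c_i\ge3$ for some $i$.
This replaces the third stage, in all dimensions at once.
No earlier result on Legendrian varieties is used. The outcome is:

\begin{theo}[Buczy\'nski]\label{main}
Up to projective equivalence, the smooth toric Legendrian subvarieties of dimension $d\ge2$ are:
\begin{itemize}
\item the linear subspaces $\PP^d\subset\PP^{2d+1}$;
\item $X_{(2,1)}=\PP^1\times Q_1\subset\PP^5$, where $Q_1$ is a smooth conic;
\item $X_{(1,1,1)}=\PP^1\times\PP^1\times\PP^1\subset\PP^7$;
\item $X_{(2,2)}\subset\PP^5$, the blow up of $\PP^2$ at three non-collinear points.
\end{itemize}
For $d=1$ they are the line and the curves $X_c$ with $c\ge3$, all isomorphic to $\PP^1$.
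\end{theo}

\subsection{Acknowledgements of earlier ideas}

Lemmas \ref{lem_degenerate} and \ref{lem_chart} are known
(see \cite[thm.~3.4]{jabu} and \cite[ch.~5]{GKZ}) and are proved here for completeness.
The idea that osculating hyperplanes control $\omega$ is that of \cite{LM} and \cite{hwang};
for the inclusion of the second osculating space in $x^\perp$ see also \cite[prop.~4.1]{lvovski}.
The translation of toric osculating spaces into polynomials evaluated on the weights is in
Perkinson \cite{perkinson}, and Dickenstein and Piene \cite{DP} use it to study
higher order self-duality.
For cubic forms $F$ the parametrisation $[1:x:\nabla F:F]$ appears in \cite[\S4.3]{LM}.
Proposition \ref{prop_singular} can be viewed as a case of Zak's theorem on the finiteness
of the Gauss map \cite{zak}, which we check by hand.

\section{Weights of a toric Legendrian variety}\label{sec_weights}

\subsection{Degenerate varieties}

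\begin{lem}\label{lem_degenerate}
A smooth Legendrian subvariety $X$ contained in a hyperplane is a linear subspace.
\end{lem}

\begin{proof}
Write the hyperplane as $v^\perp$ with $v\ne0$.
For $x\in\hat X\setminus\{0\}$ we have $v\in(T_x\hat X)^\perp=T_x\hat X$.
So the constant vector field $v$ is tangent to $\hat X\setminus\{0\}$,
and $x+sv\in\hat X$ for small $s$, hence for all $s\in\C$.
Translation by $v$ is therefore an automorphism of $\hat X$.
It takes $0$ to the smooth point $v$, and a cone which is smooth at its vertex is linear.
\end{proof}

\subsection{The chart at a fixed point}

Let $e_1,\dots,e_d$ be the unit vectors in $\N^d$, and put $B=\{0,e_1,\dots,e_d\}$.

\begin{lem}\label{lem_chart}
Let $X\subset\PP(V)$ be smooth, toric, non degenerate and of dimension $d$.
There are a set $A$ with $B\subset A\subset\N^d$ and a basis $(v_a)_{a\in A}$ of $V$,
with dual coordinates $z_a$, such that $X\cap\{z_0\ne0\}$ consists of the points $[p(x)]$, where
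\[
p(x)=\sum_{a\in A}x^av_a,\qquad x\in\C^d.
\]
\end{lem}

\begin{proof}
Diagonalise the torus action. As $X$ is non degenerate, the weights are distinct and a point
of the dense orbit has no zero coordinate. After rescaling the basis, the orbit consists of the
points $[t^a]_{a\in A}$, where $A$ is the set of weights.
Translate $A$ so that $0$ is a vertex of its convex hull.
Then $X\cap\{z_0\ne0\}=\Spec\C[S]$, where $S$ is the monoid generated by $A$.

Some linear function is positive on $A\setminus\{0\}$.
Hence the $t^s$ with $s\in S\setminus\{0\}$ span a maximal ideal $\mathfrak m$,
and $S$ is generated by its indecomposable elements, all of which lie in $A$.
These elements give a basis of $\mathfrak m/\mathfrak m^2$, so by smoothness there are $d$ of them.
They generate a group of rank $\dim X=d$, so they are linearly independent.
We take them as $e_1,\dots,e_d$.
\end{proof}

The tangent space to $\hat X$ at $p(x)$ is spanned by $p(x)$ and the partial derivatives
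$\partial_ip(x)$. For $x=0$ these are the vectors $v_a$ with $a\in B$.

\subsection{Symmetry of the weights}

\begin{prop}\label{prop_normal_form}
A smooth, toric, non degenerate Legendrian subvariety is projectively equivalent to some $X_c$.
\end{prop}

\begin{proof}
Take $A$ and $p$ from lemma \ref{lem_chart}.
The set $A'=A\setminus B$ has $d+1$ elements, and $|a|\ge2$ for each of them.
We must find $c$ with $A'=c-B$. Consider the vector space
\[
K=\Big\{y\in\C^A \ \Big|\ \sum_{a\in A}q(a)\,y_a=0
\text{ for every polynomial $q$ of degree}\le2\Big\}.
\]

\emph{Step 1: $\omega$ gives elements of $K$.}
Let $D_i=x_i\partial_i$. The tangent spaces are isotropic, so
$\omega(p,p)=\omega(p,D_ip)=\omega(D_jp,D_ip)=0$.
Applying $D_j$ to $\omega(p,D_ip)=0$, we also get $\omega(p,D_jD_ip)=0$.
Thus for $\deg q\le2$
\[
0=\omega\big(p,\,q(D_1,\dots,D_d)\,p\big)=\sum_{a,b\in A}q(a)\,\omega(v_b,v_a)\,x^{a+b}.
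\]
Set $v_b=0$ for $b\notin A$. The coefficient of $x^c$ shows that for every $c\in\N^d$
\[
y^c:=\big(\omega(v_{c-a},v_a)\big)_{a\in A}\in K.
\]
Since $\omega$ is non degenerate, for each $a\in A$ some $y^c_a$ is non-zero. In particular,
\begin{equation}\label{eq_support}
\text{no coordinate $y_a$ vanishes identically on $K$.}
\end{equation}

\emph{Step 2: $A'$ spans $\C^d$.}
Let $\ell$ be a linear form vanishing on $A'$.
The polynomial $q(a)=a_i\,\ell(a)$ vanishes on $A\setminus\{e_i\}$,
so $\ell(e_i)\,y_{e_i}=0$ for all $y\in K$.
By \eqref{eq_support}, $\ell(e_i)=0$ for every $i$, that is, $\ell=0$.

\medskip

\emph{Step 3: $\dim K\le1$.}
Let $y\in K$. The polynomials $q(a)=(|a|-1)\,a_i$ vanish on $B$, and together they give
\[
\sum_{a\in A'}(|a|-1)\,y_a\cdot a=0\quad\text{in }\C^d.
\]
By step 2, the linear relations among the $d+1$ vectors of $A'$ form a one-dimensional space.
The factors $|a|-1$ are non-zero, so $(y_a)_{a\in A'}$ lies on a fixed line through the origin.
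It determines the remaining coordinates: take $q=a_i$ to find $y_{e_i}$, and then $q=1$ to find $y_0$.

\medskip

\emph{Step 4: conclusion.}
Choose $c$ with $y^c\ne0$. Then $y^c$ spans $K$, so by \eqref{eq_support}
\[
\omega(v_{c-a},v_a)\ne0\qquad\text{for all }a\in A.
\]
In particular $c-A\subset A$.
The vectors $v_a$ with $a\in B$ lie in one tangent space, so they are pairwise orthogonal.
Hence $c-B\subset A'$, and equality holds because both sets have $d+1$ elements.
Finally, $c-e_i\in A'$ gives $c_i\ge1$ and $|c|\ge3$.
\end{proof}

\section{Smooth toric Legendrian subvarieties}\label{sec_smooth}

For the variety $X_c$ we keep the notation $p$, $v_a$, $z_a$, $D_i$, with $A=B\cup(c-B)$.
Its chart $z_0\ne0$ is the graph of a polynomial map on $\C^d$, hence smooth.

\subsection{Examples}

Every $X_c$ is toric, and it is Legendrian for the symplectic form
\[
\omega_c=(2-|c|)\,z_0\wedge z_c+\sum_{i=1}^d c_i\,z_{e_i}\wedge z_{c-e_i}.
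\]
Indeed,
\[
\omega_c(p,D_jp)=\Big((2-|c|)\,c_j+\sum_i c_i\,(c_j-2\delta_{ij})\Big)x^c=0,
\]
and so $2\omega_c(D_ip,D_jp)=D_i\,\omega_c(p,D_jp)-D_j\,\omega_c(p,D_ip)=0$.
The following members of the family are smooth.

\begin{ex}\label{ex_curves}
For $d=1$ the curve $X_c$ is the image of $\PP^1$ under
$[s:t]\mapsto[s^c:s^{c-1}t:st^{c-1}:t^c]$.
This map is an embedding, with inverse $[z_0:z_1]$ where $z_0\ne0$
and $[z_{c-1}:z_c]$ where $z_c\ne0$.
\end{ex}

\begin{ex}\label{ex_products}
For $c=(2,1)$ we have $A=\{0,1,2\}\times\{0,1\}$, and for $c=(1,1,1)$ we have $A=\{0,1\}^3$.
These give the Segre embeddings of $Q_1\times\PP^1$ and of $\PP^1\times\PP^1\times\PP^1$.
\end{ex}

\begin{ex}\label{ex_blowup}
For $c=(2,2)$ substitute $x_1=s_1/s_0$, $x_2=s_2/s_1$ and multiply $p$ by $s_0^2s_1$.
The coordinates become the six cubics $s_i^2s_j$, $i\ne j$, on $\PP^2$.
The chart $z_0\ne0$ is $\Spec\C[s_1/s_0,s_2/s_1]$,
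so by symmetry the six standard charts of $X_c$ are
\[
\Spec\C[s_j/s_i,\ s_k/s_j],\qquad\{i,j,k\}=\{0,1,2\}.
\]
For fixed $i$ these are the two usual charts of the blow up of the affine plane $s_i\ne0$
at its origin. Thus $X_c$ is the blow up of $\PP^2$ at the three coordinate points.
\end{ex}

\subsection{The remaining varieties are singular}

\begin{prop}\label{prop_singular}
If $|c|-c_i\ge3$, then $[v_{e_i}]$ is a singular point of $X_c$.
\end{prop}

\begin{proof}
We may take $i=1$. Each monomial $x^a$ with $a\in c-B$ then has degree at least $2$
in $x_2,\dots,x_d$, so it vanishes on the $x_1$-axis together with its first derivatives.
At $x=(s,0,\dots,0)$ we therefore have
\[
p=v_0+s\,v_{e_1},\qquad \partial_jp=v_{e_j}\quad(j=1,\dots,d).
\]
So the tangent space to the cone is $W=\operatorname{span}\{v_a\mid a\in B\}$ for all $s$.
As $s\to\infty$, these points of $X_c$ tend to $[v_{e_1}]$.

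Suppose that $X_c$ is smooth at $[v_{e_1}]$.
By continuity its embedded tangent space there is $\PP(W)$. Hence
\[
u_1=\frac{z_0}{z_{e_1}}=\frac1{x_1},\qquad
u_j=\frac{z_{e_j}}{z_{e_1}}=\frac{x_j}{x_1}\quad(j=2,\dots,d)
\]
are local coordinates on $X_c$ centred at this point.
But the function
\[
\frac{z_c}{z_{e_1}}=\frac{x^c}{x_1}=\frac{u_2^{c_2}\cdots u_d^{c_d}}{u_1^{|c|-1}},
\]
which is regular near $[v_{e_1}]$, then has a pole along $u_1=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $X$ be smooth, toric, Legendrian and not linear.
By lemma \ref{lem_degenerate} and proposition \ref{prop_normal_form} we may assume $X=X_c$,
where all $c_i\ge1$ and $|c|\ge3$.
By proposition \ref{prop_singular}, any $d-1$ of the $c_i$ have sum at most $2$.
So either $d=1$, or $c$ is, up to order, one of $(2,1)$, $(2,2)$, $(1,1,1)$.
Examples \ref{ex_curves}--\ref{ex_blowup} identify these varieties and show that all of them occur.
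\end{proof}

\subsection{Some comments}

The proof determines the symplectic form as well.
In step 4 of proposition \ref{prop_normal_form}, $y^c\ne0$ forces $c/2$ to be the barycentre of $A$.
So only one $y^c$ is non-zero, and it lies on the line $K$, which depends only on $A$.
Hence $\omega$ is a multiple of $\omega_c$.
The equivalences in theorem \ref{main} therefore respect the contact structures
in the non-linear cases, and so does every projective automorphism of a smooth $X_c$.
The toric case of the automorphism theorem of \cite{toric} is thus a consequence of our argument.
For varieties which are not toric we do not reprove that theorem, and refer to
\cite[prop.~3.5]{hwang}.

\begin{thebibliography}{GKZ94}

\bibitem[Bu06]{jabu}
J.~Buczy\'nski, \emph{Legendrian subvarieties of projective space},
Geom. Dedicata 118 (2006), 87--103.

\bibitem[Bu07]{toric}
J.~Buczy\'nski, \emph{Toric Legendrian subvarieties},
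Transform. Groups 12 (2007), 631--646; arXiv:math/0609550.

\bibitem[Bu09]{thesis}
J.~Buczy\'nski, \emph{Algebraic Legendrian varieties},
Dissertationes Math. 467 (2009); arXiv:0805.3848.

\bibitem[DP16]{DP}
A.~Dickenstein, R.~Piene, \emph{Higher order selfdual toric varieties}, arXiv:1609.05189.

\bibitem[GKZ94]{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Hw20]{hwang}
J.-M.~Hwang, \emph{Legendrian cone structures and contact prolongations}, arXiv:2010.10818.

\bibitem[LM07]{LM}
J.~M.~Landsberg, L.~Manivel, \emph{Legendrian varieties},
Asian J. Math. 11 (2007), 341--359.

\bibitem[Lv16]{lvovski}
S.~Lvovski, \emph{Some remarks on osculating self-dual varieties}, arXiv:1602.07450.

\bibitem[Pe00]{perkinson}
D.~Perkinson, \emph{Inflections of toric varieties},
Michigan Math. J. 48 (2000), 483--515.

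\bibitem[Za93]{zak}
F.~L.~Zak, \emph{Tangents and secants of algebraic varieties},
Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
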